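\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Complete subvarieties of moduli spaces of elliptic surfaces over $\p^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_N$ be the moduli space of elliptic surfaces over $\p^1$ with a section and with $\chi(\O)=N\geq 2$. Canning and Kong showed that its Chow ring is Gorenstein with socle in codimension $16$, so its complete subvarieties have dimension at most $16$. We prove that this bound is attained for every $N$: a general point of $E_N$ lies on a complete subvariety of dimension $16$. For $N\geq 3$, general hyperplane sections of a projective compactification never give more than $8$. The Chow ring of $E_N$ is detected by intersection numbers on these subvarieties, and it satisfies hard Lefschetz and the Hodge--Riemann relations. Thus the picture that Faber proposed for the moduli space of curves holds for all the spaces $E_N$. We also determine the largest dimension of a complete subvariety when the additive fibers are restricted, and more generally for weighted systems of binary forms.
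\end{abstract}
\maketitle

\section{Introduction}

A vanishing theorem in the Chow ring of a moduli space limits the size of its complete subvarieties, because the powers of an ample class have positive degree on them. For the moduli space $\M_g$ of smooth curves, Looijenga's theorem \cite{Looijenga} that the tautological ring $R^*(\M_g)$ vanishes above codimension $g-2$ recovers in this way the bound $g-2$ of Diaz \cite{Diaz}. Faber \cite[Conjectures 1 and 1(bis)]{Faber} conjectured that $R^*(\M_g)$ satisfies Poincar\'e duality, hard Lefschetz and Hodge positivity, as if it came from a projective variety of dimension $g-2$. He raised the possibility that such a variety lies inside $\M_g$. The complete subvarieties that have been constructed are much smaller: their dimension is logarithmic in $g$ (see \cite{Choi}).

The structure of a tautological ring does not guarantee that such a subvariety exists. For principally polarized abelian varieties, the tautological ring is the cohomology ring of a Lagrangian Grassmannian of dimension $g(g-1)/2$ \cite{vdG}. Nevertheless, Keel and Sadun \cite{KS} showed that for $g\geq 3$ the complex moduli space has no complete subvariety of that dimension. For quasi-polarized K3 surfaces the corresponding bound is attained, because the Baily--Borel boundary is small enough to be avoided by hyperplane sections \cite{vdGK}.

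Here we consider Miranda's moduli space $E_N$ of elliptic surfaces over $\p^1$ with a section and with fundamental invariant $N=\chi(\O)\geq 2$. It has dimension $10N-2$. Its points are the minimal resolutions of the Weierstrass surfaces
\[
y^2=x^3+Ax+B
\]
with at worst rational double points, where $A$ and $B$ are binary forms of degrees $4N$ and $6N$. Canning and Kong \cite{CK} proved that $A^*(E_N)$ is generated by an ample class $a_1$ and a class $c_2$ of codimension $2$, and that it is Gorenstein with socle in codimension $16$ for every $N$. The integral Chow rings of the moduli stacks were later computed in \cite{CDI}.

Corollary 1.3 of \cite{CK} is phrased as saying that the maximal dimension of a complete subvariety is $16$. The argument given there proves the upper bound and does not construct any subvarieties. For $N=2$ the surfaces are K3 surfaces, and hyperplane sections attain the bound. For $N\geq 3$, every projective compactification of $E_N$ has a boundary of codimension at most $9$ (Proposition \ref{boundary}), so that method stops at dimension $8$. Our main result is that the bound is attained nonetheless.

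\begin{thm}\label{main}
Let $N\geq 2$. Every point of $E_N$ for which $A$ and $B$ have only simple roots lies on a complete subvariety of $E_N$ of dimension $16$. In particular, the largest dimension of a complete subvariety of $E_N$ is exactly $16$.
\end{thm}

These subvarieties play the role that Faber envisaged. For $0\leq e\leq 8$, put
\[
\mu_e=\int_{-\infty}^{\infty}\frac{u^{2e+2}\,du}{\prod_{j=0}^{3}\bigl(16+(4N-2j)^2u^2\bigr)\prod_{j=0}^{5}\bigl(36+(6N-2j)^2u^2\bigr)}.
\]

\begin{thm}\label{pairing}
Let $N\geq 2$, and let $S\subset E_N$ be a complete subvariety of dimension $16$.
\begin{enumerate}
\item For $0\leq e\leq 8$, we have $\displaystyle\int_S a_1^{16-2e}c_2^e=\frac{\mu_e}{\mu_0}\int_S a_1^{16}$.
\item No nonzero class in $A^*(E_N)$ is numerically trivial on $S$.
\item For $0\leq i\leq 8$, the form $(\alpha,\beta)\mapsto\int_S a_1^{16-2i}\alpha\beta$ on $A^i(E_N)$ is positive definite. The ring $A^*(E_N)$ satisfies hard Lefschetz and the Hodge--Riemann relations with respect to $a_1$.
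\end{enumerate}
\end{thm}

The number $16$ is $2(4+6)-4$, where $4$ and $6$ are the orders of vanishing that make a Weierstrass equation nonminimal. This is an instance of a general statement. Fix positive integers $d_i,w_i,m_i$ for $1\leq i\leq r$, with
\begin{equation}\label{data}
d_i\geq 2m_i\quad\text{for all } i,\qquad n:=m_1+\dots+m_r\geq 2.
\end{equation}
Consider the tuples $(F_1,\dots,F_r)$ of binary forms of degrees $d_i$ for which there is no point of $\p^1$ where every $F_i$ vanishes to order at least $m_i$. Let $M$ be the quotient of this set by $\SL_2\times\Gm$, where $\Gm$ acts on $F_i$ with weight $w_i$.

\begin{thm}\label{forms}
In any characteristic, the largest dimension of a complete subvariety of $M$ is $2n-4$, independently of the degrees and the weights.
\end{thm}

When all $m_i=1$ and the degrees and weights are equal, $M$ is the space of rational curves in $\p^{n-1}$. Pandharipande \cite{Pan} identified its Chow ring with that of $\Gr(2,n)$. Theorem \ref{forms} is easy in that case, since one can compose lines with a finite endomorphism of $\p^{n-1}$. For a single binary form, a resemblance to Grassmannians in cohomology was observed by Feh\'er, N\'emethi and Rim\'anyi \cite{FNR}.

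Our construction also shows how the answer depends on the singular fibers. Order Kodaira's additive fiber types as
\[
II<III<IV<I^*<IV^*<III^*<II^*,
\]
where $I^*$ stands for all the types $I_\nu^*$ with $\nu\geq 0$. Let $E_N^{\leq \Theta}\subset E_N$ be the open set of surfaces whose additive fibers all have type at most $\Theta$.

\begin{thm}\label{fibers}
For every $N\geq 2$, the largest dimension of a complete subvariety of $E_N^{\leq \Theta}$ is given by the following table, in which ``none'' refers to semistable surfaces.
\[
\begin{array}{c|cccccccc}
\Theta&\textup{none}&II&III&IV&I^*&IV^*&III^*&II^*\\ \hline
\textup{dimension}&0&2&4&6&10&12&14&16
\end{array}
\]
\end{thm}

The construction has two steps. We first produce an $\SL_2$-invariant cone of dimension at least $2m$ in the space of binary forms of degree $d$, in which no form has a root whose multiplicity lies between $m$ and $d-m$. We then take the product of such a cone for $A$ with such a cone for $B$. A nonminimal pair in the product is forced to be unstable, so it disappears in the quotient.

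The cones are defined by multilinear equations in the roots. Over $\mathbb{C}$, these are the M\"obius invariant systems of Dolan and Goddard \cite[Section 5]{DG}, studied further in \cite{HMS}. For $m=2$ they are the polynomial form of the scattering equations of Cachazo, He and Yuan \cite{CHY}, whose solutions are known to consist of distinct points when the parameters are general \cite[Section 1]{DG}. Lemma \ref{gap} is the analogue of that fact for all $m$.

We do not know whether every point of $E_N$ lies on a complete subvariety of dimension $16$. The method gives nothing new for $\M_g$.

Section 2 describes the moduli spaces and proves the upper bounds. Section 3 contains the construction and the proofs of Theorems \ref{main}, \ref{forms} and \ref{fibers}. Theorem \ref{pairing} is proved in Section 4.

\subsection*{Notations and Conventions}
\begin{enumerate}
\item The ground field $k$ is algebraically closed. In statements about elliptic surfaces, its characteristic is not $2$ or $3$. Subvarieties are irreducible.
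\item Chow rings have rational coefficients. For a complete subvariety $S$, we write $\int_S\alpha$ for the degree of $\alpha\cap[S]$. Projective bundles parametrize lines.
\item $V_d$ is the space of forms of degree $d$ in $t_0,t_1$. The order of vanishing of $F\in V_d$ at $q\in\p^1$ is $v_q(F)$, with $v_q(0)=\infty$. We put $G=\SL_2\times\Gm$.
\end{enumerate}

\section{Elliptic Surfaces and Binary Forms}

This section recalls the quotients that we use and the relations in their Chow rings, following \cite{Miranda} and \cite{CK}.

\subsection{The moduli spaces}
Fix data as in \eqref{data}. Let $W=\bigoplus_i V_{d_i}$, with $\Gm$ acting on the $i$th summand with weight $w_i$. Let $Q=\Proj k[W]^{\SL_2}$, graded by these weights, and let
\[
\pi:W^{ss}\rightarrow Q
\]
be the quotient of the semistable locus by $G$. The variety $Q$ is normal and projective. We use the following standard facts of geometric invariant theory \cite{MFK}. The first two are the Hilbert--Mumford criterion, worked out for Weierstrass equations in \cite{Miranda}.

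\begin{prop}\label{git}
Let $F=(F_1,\dots,F_r)\in W$.
\begin{enumerate}
\item $F$ fails to be semistable if and only if some $q\in\p^1$ satisfies $v_q(F_i)>d_i/2$ for all $i$.
\item $F$ fails to be stable if and only if some $q\in\p^1$ satisfies $v_q(F_i)\geq d_i/2$ for all $i$.
\item The map $\pi$ sends closed $G$-invariant subsets of $W^{ss}$ to closed subsets of $Q$. The action on the stable locus is proper, and the fiber of $\pi$ through a stable point is a single orbit of dimension $4$.
\end{enumerate}
\end{prop}

\begin{definition}
Let $U\subset W$ be the open set of tuples for which no $q\in\p^1$ satisfies $v_q(F_i)\geq m_i$ for all $i$. Let $M=\pi(U)$.
\end{definition}

Since $m_i\leq d_i/2$, all points of $U$ are stable. Hence $M$ is open in $Q$ and is the geometric quotient $U/G$.

For elliptic surfaces we take $(d_1,d_2)=(4N,6N)$ with $N\geq 2$, and $(w_1,w_2)=(4,6)$. The set $U$ for $(m_1,m_2)=(4,6)$ consists of the \emph{minimal} pairs $(A,B)$. Let $T_N$ be the set of minimal pairs with $4A^3+27B^2\neq 0$. Miranda \cite{Miranda} showed that $E_N=\pi(T_N)$ is the coarse moduli space of relatively minimal elliptic surfaces over $\p^1$ with a section and fundamental invariant $N$.

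\begin{lem}\label{disc}
A minimal pair that is not in $T_N$ has the form $(-3H^2,2H^3)$, where $H\in V_{2N}$ has only simple roots.
\end{lem}
\begin{proof}
We have $4A^3+27B^2=0$ and $(A,B)\neq(0,0)$, so both forms are nonzero. Put $H=-3B/(2A)$. Then $H^2=-A/3$, so $H$ is a form of degree $2N$, and $B=2H^3$. A multiple root of $H$ would contradict minimality.
\end{proof}

\subsection{The upper bound}
On $[U/G]$ there are a universal rank $2$ bundle $\V$ with trivial determinant and a universal line bundle $\M$, such that $F_i$ is a section of $\M^{w_i}\otimes\O(d_i)$ on $\p(\V)$. Put
\[
a_1=c_1(\M),\qquad c_2=c_2(\V),\qquad z=c_1(\O(1)).
\]
Then $z^2=-c_2$, and the relative cotangent bundle of $\p(\V)$ has class $-2z$. Because the action is proper, $A^*([U/G])=A^*(M)$ \cite[Theorems 3 and 4]{EG}. A positive power of $\M$ is pulled back from an ample bundle on $Q$, so $a_1$ is ample on $M$.

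Define $p_1,p_2\in\qq[a_1,c_2]$, of degrees $n-1$ and $n$, by
\begin{equation}\label{P}
P(a_1,z):=\prod_{i=1}^{r}\prod_{j=0}^{m_i-1}\bigl(w_ia_1+(d_i-2j)z\bigr)=p_2+zp_1.
\end{equation}

\begin{thm}[Theorem 1.2 and Proposition 3.4 of \cite{CK}]\label{CK}
Let $N\geq 2$, and form $p_1,p_2$ from the degrees $(4N,6N)$ with $(w_1,w_2)=(m_1,m_2)=(4,6)$. Then $A^*(E_N)=\qq[a_1,c_2]/(p_1,p_2)$. This ring is Gorenstein with socle in codimension $16$.
\end{thm}

The principal parts argument of \cite{CK} gives the upper bound for all data \eqref{data}.

\begin{prop}\label{upper}
Every complete subvariety of $M$ has dimension at most $2n-4$.
\end{prop}
\begin{proof}
The relative principal parts of order $m_i-1$ of the sections $F_i$ together form a section of a rank $n$ bundle on $\p(\V)$. The Chern roots of this bundle are the factors in \eqref{P}. By the definition of $U$, the section vanishes nowhere. Thus $P=0$ on $\p(\V)$, and the projective bundle theorem gives $p_1=p_2=0$ in $A^*(M)$.

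Let $(a_1,c_2)\in\mathbb{C}^2$ be a common zero of $p_1$ and $p_2$, and choose $z$ with $z^2=-c_2$. Then $P(a_1,z)=P(a_1,-z)=0$. All the numbers $w_i$ and $d_i-2j$ in \eqref{P} are positive, so $a_1=-\theta z=\theta' z$ for some $\theta,\theta'>0$. This forces $a_1=z=0$. Hence $p_1,p_2$ is a regular sequence, and $\qq[a_1,c_2]/(p_1,p_2)$ has Hilbert series
\[
\frac{(1-t^{n-1})(1-t^n)}{(1-t)(1-t^2)},
\]
a polynomial of degree $2n-4$. Therefore the ample class $a_1$ satisfies $a_1^{2n-3}=0$ on $M$.
\end{proof}

\subsection{Hyperplane sections}
The next proposition is not used in the proofs of the theorems. It shows that general hyperplane sections cannot produce the subvarieties of Theorem \ref{main}.

\begin{prop}\label{boundary}
Let $N\geq 3$, and let $Y$ be a projective variety containing $E_N$ as a dense open subset. Then $Y\smallsetminus E_N$ has codimension at most $9$.
\end{prop}
\begin{proof}
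The nonminimal pairs form an irreducible subset of $W$ of codimension $9$. Its general point is stable because $4<2N$. The pairs in Lemma \ref{disc} are stable and have codimension $8N+1$. Hence $Q\smallsetminus E_N$ has codimension exactly $9$. In particular, $E_N$ contains complete curves.

We may assume that $Y$ is normal and that $Y\smallsetminus E_N$ has codimension at least $2$. By Theorem \ref{CK}, an ample class on $Y$ restricts to a rational multiple of $a_1$. The multiple is positive, as one sees on a complete curve. So there are ample line bundles on $Y$ and on $Q$ with isomorphic restrictions to $E_N$. By normality their section rings agree, and the identity of $E_N$ extends to an isomorphism $Y\cong Q$.
\end{proof}

\section{Constructing the complete subvarieties}

\subsection{Binary forms with a gap in their multiplicities}
Let $d\geq 2m\geq 0$. For a tuple $\ell=(\ell_1,\dots,\ell_d)\in V_1^d$ of linear forms, write $[ij]=\det(\ell_i,\ell_j)$. Given a set $\rho$ of $m$ disjoint ordered pairs of elements of $\{1,\dots,d\}$, put
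\[
\Phi_\rho(\ell)=\prod_{(i,j)\in\rho}[ij]\ \prod_{h\text{ unpaired}}\ell_h\ \in V_{d-2m}.
\]
Let $C_{d,m}$ be the vector space spanned by the $\Phi_\rho$. Its elements are multilinear $\SL_2$-equivariant maps $V_1^d\rightarrow V_{d-2m}$.

Suppose now that $m\geq 1$. Let $I\subset\{1,\dots,d\}$ have $s$ elements, where $m\leq s\leq d-m$. Let $\ell^I$ be the tuple with $\ell_i=t_0$ for $i\in I$ and $\ell_j=t_1$ for $j\notin I$. If every pair in $\rho$ has exactly one element in $I$, then $\Phi_\rho(\ell^I)=\pm t_0^{s-m}t_1^{d-s-m}$. Otherwise $\Phi_\rho(\ell^I)=0$. Hence the formula
\[
\Phi(\ell^I)=R_I(\Phi)\,t_0^{s-m}t_1^{d-s-m}
\]
defines a nonzero linear function $R_I$ on $C_{d,m}$.

\begin{definition}
An element $\Phi\in C_{d,m}$ is \emph{nondegenerate} if $R_I(\Phi)\neq 0$ for all $I$ with $m\leq |I|\leq d-m$. For any $\Phi\in C_{d,m}$, put
\[
X_\Phi=\{\ell_1\cdots\ell_d\ :\ \ell\in V_1^d,\ \Phi(\ell)=0\}\subset V_d.
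\]
\end{definition}

A general element of $C_{d,m}$ is nondegenerate.

\begin{lem}\label{cone}
The set $X_\Phi$ is a closed $\SL_2$-invariant cone containing all $d$th powers of linear forms. Each of its irreducible components has dimension at least $2m$.
\end{lem}
\begin{proof}
The coefficients of $\Phi$ are $d-2m+1$ sections of $\O(1,\dots,1)$ on $\p(V_1)^d$. Their common zero locus $Z$ is $\SL_2$-invariant. It contains the small diagonal because $m\geq 1$, and each of its components has dimension at least $2m-1$. The multiplication map $\p(V_1)^d\rightarrow\p(V_d)$ is finite and equivariant, and $X_\Phi$ is the affine cone over the image of $Z$.
\end{proof}

The following lemma is the key point.

\begin{lem}\label{gap}
Let $\Phi\in C_{d,m}$ be nondegenerate. For every $F\in X_\Phi$ and every $q\in\p^1$,
\[
v_q(F)<m\qquad\text{or}\qquad v_q(F)>d-m.
\]
If $m\geq 2$, then $X_\Phi$ contains a form all of whose roots have multiplicity less than $m$.
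\end{lem}
\begin{proof}
Write $F=\ell_1\cdots\ell_d$ with $\Phi(\ell)=0$. Suppose that $s=v_q(F)$ satisfies $m\leq s\leq d-m$. In particular $F\neq 0$. After acting by $\SL_2$ and rescaling the $\ell_i$, we may assume that
\[
\ell_i=t_0\quad(i\in I),\qquad \ell_j=t_1+b_jt_0\quad (j\notin I)
\]
for a set $I$ with $s$ elements and some $b_j\in k$. We compute the coefficient of $t_0^{s-m}t_1^{d-s-m}$ in $\Phi_\rho(\ell)$. There are three cases.
\begin{enumerate}
\item Some pair of $\rho$ is contained in $I$. Then $\Phi_\rho(\ell)=0$.
\item No pair is contained in $I$, and some pair is disjoint from $I$. Then more than $s-m$ elements of $I$ are unpaired. So $t_0^{s-m+1}$ divides $\Phi_\rho(\ell)$, and the coefficient is $0$.
\item Every pair has exactly one element in $I$. Then each bracket is a sign that does not depend on the $b_j$, and the coefficient is the product of these signs.
\end{enumerate}
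In every case the coefficient is independent of the $b_j$. Setting all $b_j=0$, we find that the coefficient of $t_0^{s-m}t_1^{d-s-m}$ in $\Phi(\ell)$ is $R_I(\Phi)\neq 0$. This contradicts $\Phi(\ell)=0$.

The forms with a root of multiplicity greater than $d-m$ make up a cone of dimension $m+1$. If $m\geq 2$, then $m+1<2m$, so this cone does not contain $X_\Phi$ by Lemma \ref{cone}. The last assertion follows.
\end{proof}

\subsection{Products of cones}
We return to the data \eqref{data}.

\begin{prop}\label{product}
Choose a nondegenerate $\Phi_i\in C_{d_i,m_i}$ for each $i$, and let
\[
X=X_{\Phi_1}\times\dots\times X_{\Phi_r}\subset W.
\]
Then $\pi(X\cap U)$ is a nonempty subset of $M$ that is closed in $Q$. All of its irreducible components have dimension $2n-4$.
\end{prop}
\begin{proof}
Let $F\in X\smallsetminus U$. There is a point $q$ with $v_q(F_i)\geq m_i$ for all $i$. By Lemma \ref{gap}, at this same point
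\[
v_q(F_i)>d_i-m_i\geq d_i/2\qquad\text{for all } i.
\]
So $F$ is not semistable. This proves that
\[
X\cap W^{ss}=X\cap U.
\]

This set is nonempty. Indeed, if some $m_i\geq 2$, take $F_i$ as in the last assertion of Lemma \ref{gap} and take the other forms to be zero. If all $m_i=1$, then $r\geq 2$ and we take $(t_0^{d_1},t_1^{d_2},0,\dots,0)$.

Let $X_0$ be an irreducible component of $X\cap U$. It is closed in $W^{ss}$, and it is $G$-invariant because $G$ is connected. It is open in a component of $X$, so $\dim X_0\geq 2n$ by Lemma \ref{cone}. By Proposition \ref{git}(3), $\pi(X_0)$ is closed in $Q$ and has dimension $\dim X_0-4\geq 2n-4$. Since it is a complete subvariety of $M$, equality holds by Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Proposition \ref{upper} gives the upper bound, and Proposition \ref{product} shows that it is attained.
\end{proof}

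\subsection{Elliptic surfaces}
Two things remain to be arranged. The subvariety must pass through a given point, and it must avoid the pairs in Lemma \ref{disc}. For $\ell\in V_1^d$, let $\ev_\ell:C_{d,m}\rightarrow V_{d-2m}$ be the map $\Phi\mapsto\Phi(\ell)$.

\begin{lem}\label{surj}
Let $d\geq 2m\geq 2$. If $\ell_1\cdots\ell_d$ is nonzero and all its roots have multiplicity at most $m$, then $\ev_\ell$ is surjective.
\end{lem}
\begin{proof}
We use induction on $d$. If $d=2m$, renumber the $\ell_i$ so that proportional forms are consecutive. Then $\ell_i$ and $\ell_{i+m}$ are never proportional, so $\Phi_\rho(\ell)\neq 0$ for $\rho=\{(i,i+m):1\leq i\leq m\}$.

If $d>2m$, choose $\ell_i$ and $\ell_j$ that are not proportional. Apply the inductive hypothesis to the tuple with $\ell_i$ omitted and to the tuple with $\ell_j$ omitted. It shows that the image of $\ev_\ell$ contains $\ell_iV_{d-2m-1}+\ell_jV_{d-2m-1}=V_{d-2m}$.
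\end{proof}

\begin{lem}\label{basepoint}
Let $d\geq 2m\geq 4$. Let $\ell^0\in V_1^d$ be a tuple whose product has only simple roots, and let $K\subset C_{d,m}$ be the kernel of $\ev_{\ell^0}$.
\begin{enumerate}
\item A general element of $K$ is nondegenerate.
\item Suppose that $\ell_1\cdots\ell_d$ is nonzero, has at least two distinct multiple roots, and has no root of multiplicity greater than $m-2$. Then $\ev_\ell:K\rightarrow V_{d-2m}$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
For distinct indices $i,i',j,j'$, we have the Pl\"ucker relation
\begin{equation}\label{plucker}
[ij][i'j']-[ij'][i'j]=[ii'][jj'].
\end{equation}
Let $\alpha$ and $\beta$ be the values at $\ell^0$ of $[ij'][i'j]$ and $[ij][i'j']$, respectively. By \eqref{plucker}, $\alpha\neq\beta$. The function
\[
J=\alpha\,[ij][i'j']-\beta\,[ij'][i'j]
\]
vanishes at $\ell^0$. Hence $J\Psi\in K$ for every $\Psi\in C_{d-4,m-2}$ in the other $d-4$ variables.

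Now consider a tuple of nonzero forms in which $\ell_i,\ell_{i'}$ share a root and $\ell_j,\ell_{j'}$ share a different root. At such a tuple, \eqref{plucker} gives
\[
J=(\alpha-\beta)[ij][i'j']\neq 0.
\]

To prove (1), let $m\leq |I|\leq d-m$. Choose $i,i'\in I$ and $j,j'\notin I$. Let $\Psi=\Phi_\rho$, where $\rho$ consists of $m-2$ pairs of the remaining indices, each with exactly one element in $I$. Then $(J\Psi)(\ell^I)\neq 0$. So none of the finitely many linear functions $R_I$ vanishes identically on $K$.

To prove (2), choose $i,i'$ belonging to one multiple root and $j,j'$ belonging to another. Then $J(\ell)\neq 0$. By Lemma \ref{surj} for $(d-4,m-2)$, the values of the $\Psi$ at the remaining forms fill $V_{d-2m}$.
\end{proof}

\begin{lem}\label{avoid}
Let $N\geq 2$, $1\leq m_1\leq 4$ and $1\leq m_2\leq 6$. Let $K_1\subset C_{4N,m_1}$ and $K_2\subset C_{6N,m_2}$ be linear subspaces. Assume that for every $H\in V_{2N}$ with only simple roots, $\ev_\ell|_{K_1}$ is surjective for each ordered factorization $\ell$ of $H^2$, and $\ev_{\ell'}|_{K_2}$ is surjective for each ordered factorization $\ell'$ of $H^3$. Then for general $(\Phi_1,\Phi_2)\in K_1\times K_2$, every minimal pair in $X_{\Phi_1}\times X_{\Phi_2}$ lies in $T_N$.
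\end{lem}
\begin{proof}
Let $D\subset\p(V_1)^{2N}$ be the variety of tuples $h=(h_1,\dots,h_{2N})$ of distinct points whose first three entries are $t_0$, $t_1$ and $t_0+t_1$. It has dimension $2N-3$.

Suppose that $X_{\Phi_1}\times X_{\Phi_2}$ contains a minimal pair outside $T_N$. By Lemma \ref{disc} and $\SL_2$-invariance, there are a point $h\in D$, a two-to-one map $\sigma:\{1,\dots,4N\}\rightarrow\{1,\dots,2N\}$, and a three-to-one map $\tau:\{1,\dots,6N\}\rightarrow\{1,\dots,2N\}$ such that
\begin{equation}\label{incidence}
\Phi_1(h_{\sigma(1)},\dots,h_{\sigma(4N)})=0,\qquad \Phi_2(h_{\tau(1)},\dots,h_{\tau(6N)})=0.
\end{equation}
For fixed $h$, $\sigma$ and $\tau$, the hypothesis says that \eqref{incidence} defines a subspace of $K_1\times K_2$ of codimension
\[
(4N-2m_1+1)+(6N-2m_2+1)\geq 10N-18>2N-3.
\]
Thus, for each of the finitely many pairs $(\sigma,\tau)$, the closed subset of $D\times K_1\times K_2$ defined by \eqref{incidence} has smaller dimension than $K_1\times K_2$. It cannot dominate $K_1\times K_2$.
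\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ and $B$ have only simple roots, and take $(m_1,m_2)=(4,6)$. Let $K_1\subset C_{4N,4}$ and $K_2\subset C_{6N,6}$ be the kernels of evaluation at ordered factorizations of $A$ and $B$. Since $2\leq m_1-2$ and $3\leq m_2-2$, Lemma \ref{basepoint}(2) verifies the hypothesis of Lemma \ref{avoid}.

Choose a general pair $(\Phi_1,\Phi_2)\in K_1\times K_2$, and put $X=X_{\Phi_1}\times X_{\Phi_2}$. By construction, $(A,B)\in X\cap U$. By Lemma \ref{avoid}, $X\cap U\subset T_N$. Both $\Phi_i$ are nondegenerate by Lemma \ref{basepoint}(1). Proposition \ref{product} now shows that $\pi(X\cap U)$ is a projective subset of $E_N$ of pure dimension $16$. Any component through $\pi(A,B)$ is the required subvariety. The upper bound is Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
In characteristic different from $2$ and $3$, the fiber over $q$ is additive if and only if $A$ and $B$ both vanish at $q$. By Tate's algorithm \cite[Section 4]{SS}, it has type $I^*$ when $v_q(A)\geq 2$ and $v_q(B)\geq 3$ with at least one equality. The other types are as follows.
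\[
\begin{array}{c|cccccc}
&II&III&IV&IV^*&III^*&II^*\\ \hline
v_q(A)&\geq 1&1&\geq 2&\geq 3&3&\geq 4\\
v_q(B)&1&\geq 2&2&4&\geq 5&5
\end{array}
\]
Therefore $E_N^{\leq \Theta}=\pi(U\cap T_N)$, where for the eight columns of Theorem \ref{fibers} we take, in order,
\[
(m_1,m_2)=(1,1),\ (1,2),\ (2,2),\ (2,3),\ (3,4),\ (3,5),\ (4,5),\ (4,6).
\]
In each case the asserted dimension is $2(m_1+m_2)-4$, which is an upper bound by Proposition \ref{upper}.

In the first four cases, $U\subset T_N$ by Lemma \ref{disc}, so Theorem \ref{forms} applies directly. In the other four cases, $m_1\geq 2$ and $m_2\geq 3$. By Lemma \ref{surj}, the full spaces $K_1=C_{4N,m_1}$ and $K_2=C_{6N,m_2}$ satisfy the hypothesis of Lemma \ref{avoid}. For general $(\Phi_1,\Phi_2)$, the projective set of Proposition \ref{product} therefore lies in $E_N^{\leq \Theta}$.
\end{proof}

\begin{rem}
After ordering the roots of $A$ and $B$, the pair $(\Phi_1,\Phi_2)$ in the proof of Theorem \ref{main} is a section of
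\[
(\M^{4}\otimes\Sym^{4N-8}\V^\vee)\oplus(\M^{6}\otimes\Sym^{6N-12}\V^\vee).
\]
This bundle has rank $10N-18$, and the section has no zeros on the semistable boundary. Its top Chern class is thus the counterpart of the class $\lambda_g\lambda_{g-1}$, which vanishes on the boundary of $\overline{\M}_g$ \cite{Faber}. When $N=2$ the bundle is a sum of two ample line bundles, and we recover the construction by two hypersurface sections.
\end{rem}

\section{The Intersection Pairing}

In this section $P$, $p_1$ and $p_2$ are as in Theorem \ref{CK}, and we abbreviate $P(1,z)$ to $P(z)$. This is a polynomial of degree $10$ whose roots are real and negative. For $f\in\qq[a_1,c_2]$ homogeneous of degree $16$, put
\[
\varepsilon(f)=\int_{-\infty}^{\infty}\frac{f(1,u^2)\,u^2}{|P(\sqrt{-1}\,u)|^2}\,du.
\]
The numerator has degree at most $18$, and the denominator is positive of degree $20$, so the integral converges. By \eqref{P}, $\varepsilon(a_1^{16-2e}c_2^e)=\mu_e$.

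\begin{lem}\label{contour}
The function $\varepsilon$ vanishes on the degree $16$ part of the ideal $(p_1,p_2)$.
\end{lem}
\begin{proof}
Let $f=g_1p_1+g_2p_2$, where $g_1$ and $g_2$ are homogeneous of degrees $7$ and $6$. Substitute $a_1=1$ and $c_2=-z^2$. Then $g(z)=g_1+zg_2$ is a polynomial of degree at most $7$. Comparing odd parts in \eqref{P} multiplied by $g$ gives
\[
2zf=P(z)g(z)-P(-z)g(-z).
\]
For $z=\sqrt{-1}\,u$, the integrand of $\varepsilon(f)$ is therefore
\[
\frac{-z^2f}{P(z)P(-z)}=\frac12\left(\frac{z\,g(-z)}{P(z)}-\frac{z\,g(z)}{P(-z)}\right).
\]
Each of the two fractions on the right is $O(|z|^{-2})$ at infinity and has all its poles strictly on one side of the imaginary axis. Closing the contour on the other side shows that its integral along the imaginary axis is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairing}]
By Theorem \ref{CK} and Lemma \ref{contour}, $\varepsilon$ is a real-valued linear function on the one-dimensional space $A^{16}(E_N)$. The same is true of $\int_S$. Both are positive on $a_1^{16}$, the latter because $a_1$ is ample. So they are positive multiples of each other, which proves (1).

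Let $\alpha\in A^i(E_N)$ be nonzero. By the Gorenstein property, there is a class $\beta\in A^{16-i}(E_N)$ with $\alpha\beta\neq 0$. Then $\int_S\alpha\beta\neq 0$, which proves (2).

Now suppose that $i\leq 8$, and represent $\alpha$ by a homogeneous polynomial $f$ of degree $i$. The polynomial $f(1,u^2)$ is nonzero, so
\[
\varepsilon(a_1^{16-2i}f^2)=\int_{-\infty}^{\infty}\frac{f(1,u^2)^2\,u^2}{|P(\sqrt{-1}\,u)|^2}\,du>0.
\]
This proves that the form in (3) is positive definite. In particular,
\[
a_1^{16-2i}:A^i(E_N)\rightarrow A^{16-i}(E_N)
\]
is injective. It is an isomorphism because the two spaces are dual. This is hard Lefschetz.

It follows that the primitive part of $A^i(E_N)$ has dimension $\dim A^i(E_N)-\dim A^{i-1}(E_N)$. There are no relations below degree $9$, so $\dim A^i(E_N)=\lfloor i/2\rfloor+1$ for $i\leq 8$. Hence nonzero primitive classes occur only for even $i$. For such a class $\alpha$, we obtain $(-1)^i\int_S a_1^{16-2i}\alpha^2>0$. These are the Hodge--Riemann relations.
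\end{proof}

\end{document}
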